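\documentclass{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{dfn}[thm]{Definition}
\newdefinition{xpl}[thm]{Example}
\newdefinition{rmk}[thm]{Remark}
\newdefinition{ass}{Assumption}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}
\title{Local Compactness of the Weyl Groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the Weyl groupoid of a Weyl *-semigroup with zero to be locally compact. In *-rings, we replace the norm, order and lattice hypotheses of Bice's local compactness theorem by closure under differences and a condition on descending sequences. Under a faithfulness assumption, the latter condition is also necessary. Merely deleting the lattice hypothesis allows every non-empty closed subset of the Baire space to occur, and no first order axioms characterise local compactness.
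\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Background}

Kumjian and Renault obtain an \'etale groupoid from a Cartan subalgebra (see \cite{Kumjian} and \cite{Renault}), while Exel obtains one from an inverse semigroup (see \cite{Exel} and \cite{LawsonLenz}). In \cite{Bice}, Bice approached both constructions through Weyl *-semigroups $(S,E)$. The associated Weyl groupoid $\mathcal{U}(S)$ consists of the ultrafilters for a transitive relation $\precsim$. It is always \'etale, and its unit space is Hausdorff if $S$ has a zero.

Local compactness is more delicate. It is the final result of \cite{Bice}, where it is proved under the following hypotheses.
\begin{enumerate}
\item[(H1)] $S$ lies in the unit ball of an Archimedean, infinitesimal-free, proper *-ring $A$.
\item[(H2)] $A$ has an $S$-hereditary commutative *-subring $L$, and either $L_+=L_\Sigma/\mathbb{N}$ or $A$ is unital with $(A_+A_+)_\mathrm{sa}\subseteq A_+$.
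\item[(H3)] $L$ is a lattice.
\end{enumerate}
Here the norm and order on $A$ are defined from sums of *-squares. Under (H1)--(H3), \cite[Theorem 3.30 and Corollary 3.31]{Bice} show that $\precsim$ forces compact containment of basic open sets,
\begin{equation}\label{Containment}
a\precsim b\qquad\Rightarrow\qquad\mathcal{U}_a\Subset\mathcal{U}_b,
\end{equation}
and hence that $\mathcal{U}(S)$ is locally compact.

Later work has extended the \'etale structure to more general semigroups \cite{Structured} and has recovered given groupoids from semigroups of functions \cite{BiceClark}. Abstractly defined ultrafilter groupoids are known to be locally compact when one has the functional calculus of a C*-algebra (see \cite{DHKR} and \cite{BCLM}), a Boolean algebra of idempotents (see \cite{Pierce}) or lattice-like axioms on an inverse semigroup (see \cite{BS1}). These are all sufficient conditions. The closest exact results we know of are the trapping conditions for semilattices in \cite{Lawson}, which go back to \cite{Lenz}, and their extension to pseudobases by Bice and Starling (see \cite{BS2} and \cite{BS3}). These determine when every tight filter is an ultrafilter.

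\subsection{Motivation}

The hypotheses above exclude positive characteristic and nilpotent self-adjoint elements, and smooth functions do not form a lattice. We would like to know what local compactness really requires.

It turns out to depend only on the commutative semigroup $P$ of self-adjoint central elements of $E$, under the relation $p\prec q\Leftrightarrow p=pq$. Write $p\ll q$ if there is a densely ordered $\prec$-chain from $p$ to $q$. We prove the following.
\begin{enumerate}
\item For any Weyl *-semigroup with zero, $\mathcal{U}(S)$ is locally compact iff $P$ carries an admissible trapping relation. Moreover, \eqref{Containment} holds iff one explicit relation is trapping (Theorem \ref{TrappingTheorem} and Corollary \ref{ExactContainment}).
\item Suppose $S$ lies in an arbitrary *-ring and $p^2-p^2q\in S$, for all *-squares $p$ and $q$ from $S$. If every sequence $p_0\succ p_1\succ\cdots$ in $P$ has a term $p_n\ll p_0$ then $\mathcal{U}(S)$ is locally compact. The converse holds when $S$ is faithful, in the sense of Definition \ref{FaithfulDef} (Theorem \ref{Main}).
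\item In the same setting, it suffices that ${\prec^k}={\prec^{k+1}}$, for some $k$. This is equivalent to a $k$-step version of \eqref{Containment} together with faithfulness, and it is the weakest first order hypothesis giving both faithfulness and local compactness (Theorem \ref{Uniform}). Hypotheses (H1)--(H3) imply it with $k=3$.
\item Under (H1) and (H2) alone, $\mathcal{U}(S)$ can be any non-empty closed subset of $\mathbb{N}^\mathbb{N}$. Even among countable commutative rings, local compactness is not a Borel property (Corollaries \ref{NoLattice} and \ref{NonBorel}).
\end{enumerate}
The last result explains why the general criterion has to involve infinite sequences.

\subsection{Outline}

After fixing notation in \S\ref{Preliminaries}, we pass from $S$ to $P$ in \S\ref{Reduction} and prove the general criterion in \S\ref{Trapping}. Rings enter in \S\ref{Differences}, where we construct differences and joins without any order. These lead to the sequential criterion in \S\ref{Regularity} and its first order form in \S\ref{Interpolation}. The counterexamples are built from trees in \S\ref{Trees}.

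\section{*-Semigroups}

\subsection{Preliminaries}\label{Preliminaries}

We follow the terminology of \cite{Bice}. A \emph{Weyl *-semigroup} $(S,E)$ is a *-semigroup $S$ with a *-subsemigroup $E$ such that $a^*Ea\subseteq E$, for all $a\in S$, and such that $|S|^2=\{a^*a:a\in S\}$ lies in the centre of $E$.

\begin{ass}
\textbf{$(S,E)$ is a Weyl *-semigroup with an absorbing element $0$.}
\end{ass}

We have two transitive relations on $S$, namely
\begin{align*}
\tag{Domination}a\prec b\qquad&\Leftrightarrow\qquad a=ab.\\
\tag{*-Domination}a\precsim b\qquad&\Leftrightarrow\qquad ab^*\in E\quad\textrm{and}\quad a\prec b^*b.
\end{align*}
Their $k$-fold composites, for $k\geq1$, are denoted by $\prec^k$ and $\precsim^k$. These decrease with $k$.

For either relation, a \emph{base} is a non-empty set $D$ in which any two elements, equal or not, have a common lower bound belonging to $D$. A \emph{filter} is an upwards closed base, and an \emph{ultrafilter} is a maximal proper filter. The upwards closure of a base is a filter containing it, and a filter is proper iff it omits $0$. So any base omitting $0$ lies in an ultrafilter, by Zorn's lemma.

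The \emph{Weyl groupoid} $\mathcal{U}=\mathcal{U}(S)$ is the space of $\precsim$-ultrafilters in $S$, with basis
\[\mathcal{U}_a=\{U\in\mathcal{U}:a\in U\}.\]
We only need its topology. For open sets, $O\Subset N$ means that every open cover of $N$ has a finite subfamily covering $O$. A space is \emph{locally compact} if every point has a neighbourhood base of compact sets.

\subsection{Reduction}\label{Reduction}

Consider the commutative semigroup
\[P=\{p\in E:p=p^*\textrm{ and }pe=ep,\textrm{ for all }e\in E\}\supseteq|S|^2.\]
Let $X$ be the space of $\prec$-ultrafilters in $P$, with basis $X_p=\{V\in X:p\in V\}$. In $P$, the relation $p\prec q$ implies $p\precsim q$ and $pr\prec q$, while $p\prec q$ and $p'\prec q'$ imply $pp'\prec qq'$. Also filters in $P$ are closed under products.

\begin{prp}\label{Dichotomy}
If $D\subseteq P$ is a base and $V\in X$ then $D\subseteq V$ or $0\in DV$. In particular, $X$ is Hausdorff.
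\end{prp}

\begin{proof}
The set $DV$ is a base whose upwards closure contains $D\cup V$. If $0\notin DV$ then this upwards closure is $V$, by maximality. So for distinct $U,V\in X$, we have $u\in U$ and $v\in V$ with $uv=0$, and then $X_u\cap X_v=\emptyset$.
\end{proof}

Next note that, for $a,b,c\in S$ and $p\in P$,
\begin{align}
\label{Aux}a\precsim b\prec c\qquad&\Rightarrow\qquad a\prec c.\\
\label{Bounded}a,c\precsim b\quad\textrm{and}\quad a\prec c^*c\qquad&\Rightarrow\qquad a\precsim c.\\
\label{Cut}p\prec b^*b\qquad&\Rightarrow\qquad bp\precsim b\quad\textrm{and}\quad(bp)^*bp=p^2.
\end{align}
These follow respectively from $ac=ab^*bc$, from $ac^*=(ab^*)(cb^*)^*\in E$ and from $bpb^*\in E$. Also $a\precsim b$ implies $a^*a\prec b^*b$.

\begin{prp}\label{Transfer}
For any $b\in S$, we have a homeomorphism $\sigma:\mathcal{U}_b\rightarrow X_{b^*b}$ given by
\[\sigma(U)=\{p\in P:\exists u\in U\ (u\prec p)\}.\]
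It maps $\mathcal{U}_a$ onto $X_{a^*a}$ whenever $a\precsim b$.
\end{prp}

\begin{proof}
For any filter $U\ni b$, \eqref{Aux} shows that $\sigma(U)$ is the filter generated by the base $\{u^*u:u\in U\}$. Conversely, for any filter $V\ni b^*b$ in $P$, let $V_b=\{p\in V:p\prec b^*b\}$. If $q\prec p$ in $V_b$ then $bq\precsim bp\precsim b$, by \eqref{Bounded} and \eqref{Cut}. So $bV_b$ is a base, which generates a filter $\tau(V)\ni b$.

By \eqref{Aux}, $p\in\sigma\tau(V)$ iff $bq\prec p$, for some $q\in V_b$. As $b^*bq=q$, this is the same as $q\prec p$, so $\sigma\tau(V)=V$.

If $p\in\sigma(U)_b$ then we have $u\in U$ with $u\precsim b$ and $u\prec p$. Then $u\precsim bp$, by \eqref{Bounded} and \eqref{Cut}, so $\tau\sigma(U)\subseteq U$. Given $a\in U$, take $v,w\in U$ with $w\precsim v\precsim a,b$. Then $w^*w\in\sigma(U)_b$ and $bw^*w\precsim v\precsim a$, for the same reason, so $U\subseteq\tau\sigma(U)$.

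Thus $\sigma$ is an order isomorphism between the filters containing $b$ and those containing $b^*b$. In particular, it restricts to a bijection from $\mathcal{U}_b$ onto $X_{b^*b}$. For $a\precsim b$, \eqref{Bounded} shows that $a\in U$ iff $a^*a\in\sigma(U)$. The sets $\mathcal{U}_a$ and $X_{a^*a}$, for $a\precsim b$, form bases of $\mathcal{U}_b$ and $X_{b^*b}$, so $\sigma$ is a homeomorphism.
\end{proof}

\begin{cor}\label{TransferCor}
$\mathcal{U}(S)$ is locally compact iff $X$ is. For $a\precsim b$,
\[\mathcal{U}_a\Subset\mathcal{U}_b\qquad\Leftrightarrow\qquad X_{a^*a}\Subset X_{b^*b}.\]
\end{cor}

\begin{proof}
The sets $\mathcal{U}_b$ cover $\mathcal{U}$. The sets $X_{b^*b}$ cover $X$, as $X_p\subseteq X_{p^2}=X_{p^*p}$.
\end{proof}

\subsection{Trapping}\label{Trapping}

\begin{dfn}
Take $p,q\in P$ and finite $F\subseteq P$.
\begin{enumerate}
\item $p$ is \emph{live} if there is a sequence $p\succ p_1\succ p_2\succ\cdots$ in $P\setminus\{0\}$.
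\item $p$ \emph{meets} $q$ if there is a live $r\prec p,q$.
\item $F$ \emph{covers} $p$ if every live $r\prec p$ meets some $f\in F$.
\end{enumerate}
\end{dfn}

A descending sequence is a base, so these algebraic conditions say respectively that $X_p\neq\emptyset$, that $X_p\cap X_q\neq\emptyset$ and that $X_p\subseteq\bigcup_{f\in F}\overline{X_f}$.

\begin{dfn}
Let $\sqsubset$ be a relation on $P$ contained in $\prec$.

We call $\sqsubset$ \emph{admissible} if, whenever $v\in V\in X$, we have $p\in V$ and $q\in P$ with $p\sqsubset q\prec v$.

We call $\sqsubset$ \emph{trapping} if, whenever $p\sqsubset q$ and $r\sqsubset s$, there is a finite cover $F$ of $r$ such that, for each $f\in F$, we have $g\in P$ with
\[\tag{Trapping}f\sqsubset g\prec s\qquad\textrm{and}\qquad(g\prec q\ \textrm{ or }\ g\textrm{ does not meet }p).\]
\end{dfn}

For the idempotents of an inverse semigroup, $\prec$ is the usual order and every non-zero element is live. Trapping for $\prec$ is then essentially the condition in \cite{Lawson}. Unlike in \cite{BS2} and \cite{BS3}, we assume no pseudobasis axioms, and non-zero elements need not be live.

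\begin{thm}\label{TrappingTheorem}
For any admissible $\sqsubset$, the following are equivalent.
\begin{enumerate}
\item\label{T1} $\sqsubset$ is trapping.
\item\label{T2} $r\sqsubset s$ implies $X_r\Subset X_s$.
\item\label{T3} $r\sqsubset s$ implies that $\overline{X_r}$ is a compact subset of $X_s$.
\end{enumerate}
Moreover, $\mathcal{U}(S)$ is locally compact iff some admissible relation is trapping.
\end{thm}

\begin{proof}
Certainly \eqref{T3} implies \eqref{T2}.

Assume \eqref{T2} and take $p\sqsubset q$ and $r\sqsubset s$. If $V\notin X_q$ then $X_q$ is covered by open sets whose closures miss $V$, as $X$ is Hausdorff. So $X_p\Subset X_q$ yields $\overline{X_p}\subseteq X_q$. Thus each $V\in X_s$ contains some $v\prec s$ such that $v\prec q$ or $X_v\cap X_p=\emptyset$. Admissibility gives $f\sqsubset g\prec v$ with $f\in V$. Finitely many of these $X_f$ cover $X_r$, which proves \eqref{T1}.

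Now assume \eqref{T1} and take $r\sqsubset s$. Let $\mathfrak{O}$ be a maximal proper filter of open subsets of $X$ containing $X_r$. We claim that $\mathfrak{O}$ converges to a point of $X_s$. An open set outside $\mathfrak{O}$ is disjoint from some member of $\mathfrak{O}$. So if $X_{r'}\in\mathfrak{O}$ and $F$ covers $r'$ then $X_f\in\mathfrak{O}$, for some $f\in F$. Let
\[D=\{g\in P:\exists f\sqsubset g\ (X_f\in\mathfrak{O})\},\]
noting that $s\in D$ and $0\notin D$. Take $q,s'\in D$, as witnessed by $p\sqsubset q$ and $r'\sqsubset s'$. Trapping yields $g\in D$ with $g\prec s'$ such that $g\prec q$ or $g$ does not meet $p$. As $X_g,X_p\in\mathfrak{O}$, we must have $g\prec q$. So $D$ is a base and hence lies in some $V\in X_s$.

Given $v\in V$, take $p\sqsubset q\prec v$ with $p\in V$. Trapping for $p\sqsubset q$ and $r\sqsubset s$ again yields $g\in D$ such that $g\prec q$ or $g$ does not meet $p$. This time $g,p\in V$, so again $g\prec q$. Thus $X_v\supseteq X_g\in\mathfrak{O}$, proving the claim.

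Every point of $\overline{X_r}$ is the limit of some such $\mathfrak{O}$, and limits are unique, so $\overline{X_r}\subseteq X_s$. By admissibility, $X$ is therefore a regular space. We finish with the classical argument that regular H-closed spaces are compact. Given an open cover of $\overline{X_r}$, add $X\setminus\overline{X_r}$ and take an open cover $\mathcal{O}$ of $X$ whose closures refine the result. If no finitely many of these closures covered $X_r$ then the sets $X_r\setminus\overline{O}$, for $O\in\mathcal{O}$, would lie in some $\mathfrak{O}$ with no limit. So finitely many of them cover $X_r$ and hence $\overline{X_r}$. This proves \eqref{T3}.

Finally, \eqref{T3} and admissibility make $X$ locally compact. Conversely, if $X$ is locally compact then the relation `$p\prec q$ and $X_p\Subset X_q$' is admissible and satisfies \eqref{T2}. Now apply Corollary \ref{TransferCor}.
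\end{proof}

In particular, we can say exactly when \eqref{Containment} holds, without mentioning ultrafilters.

\begin{cor}\label{ExactContainment}
For each $k\geq1$, the following are equivalent, and they imply that $\mathcal{U}(S)$ is locally compact.
\begin{enumerate}
\item $a\precsim^kb$ implies $\mathcal{U}_a\Subset\mathcal{U}_b$, for all $a,b\in S$.
\item The relation $\sqsubset_k\ =\{(a^*a,b^*b):a\precsim^kb\}$ is trapping.
\end{enumerate}
\end{cor}

\begin{proof}
If $v\in V\in X$, take $p\prec^kq\prec v$ in $V$. Then $p^2\in V$ and $p^2\sqsubset_kq^2\prec v$, so $\sqsubset_k$ is admissible. Now apply Theorem \ref{TrappingTheorem} and Corollary \ref{TransferCor}.
\end{proof}

\section{*-Rings}

In a ring, the covers needed for trapping can be written down. The only additive property we require is one that appears in the proof of \cite[Proposition 3.18]{Bice}.

\begin{ass}\label{RingAssumption}
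\textbf{$S$ is a multiplicative *-subsemigroup of a *-ring $A$, $S$ contains the zero of $A$ and, for all $p,q\in|S|^2$,}
\[\tag{Subtractive}p^2-p^2q\in S.\]
\end{ass}

This holds, for example, whenever $E$ is a subring. Nothing at all is assumed about $A$.

\subsection{Differences}\label{Differences}

We compute in the commutative ring generated by $P$, with a unit $1$ adjoined. For finite $W,W'\subseteq P$, write $W\prec W'$ if each element of $W$ is dominated by some element of $W'$. We identify elements with singletons. Define
\[\pi(W)=\prod_{w\in W}(1-w^2)^2,\qquad p\setminus W=p^{8|W|+1}\pi(W),\qquad\bigvee W=(1-\pi(W)^2)^2.\]

\begin{prp}\label{Calculus}
For $p,p',x,y\in P$ and finite $W,W'\subseteq P$, we have $p\setminus W\in P$ and
\begin{align}
\label{D1}x\prec p\quad\textrm{and}\quad xW\subseteq\{0\}\qquad&\Rightarrow\qquad x\prec p\setminus W.\\
\label{D2}x\prec W\qquad&\Rightarrow\qquad x\pi(W)=0.\\
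\label{D3}p\prec p'\quad\textrm{and}\quad W'\prec W\qquad&\Rightarrow\qquad p\setminus W\prec p'\setminus W'.\\
\label{J1}x\pi(W)=0\qquad&\Rightarrow\qquad x\prec\textstyle\bigvee W.\\
\label{J2}W\prec W'\qquad&\Rightarrow\qquad\textstyle\bigvee W\prec\bigvee W'.\\
\label{J3}W\prec x\prec y\qquad&\Rightarrow\qquad\textstyle\bigvee W\in P\quad\textrm{and}\quad\bigvee W\prec x.
\end{align}
\end{prp}

\begin{proof}
For $w\in P$, we have $p^2,w^2\in|S|^2$, so $p^4-p^4w^2$ is a self-adjoint element of $S$. Its square $p^8(1-w^2)^2$ therefore lies in $|S|^2$, and hence $p\setminus W\in P$.

Implications \eqref{D1}, \eqref{D2} and \eqref{J1} are immediate. In \eqref{D3}, the element $p\setminus W$ is dominated by $p'$ and annihilates $W'$, by \eqref{D2}, so \eqref{D1} applies.

Note that $\bigvee W$ lies in the ideal generated by $W$. It is therefore dominated by any ring element dominating all of $W$. Together with \eqref{D2} and \eqref{J1}, this gives \eqref{J2}. It also gives $\bigvee W\prec x$ in \eqref{J3}. As $xy=x$, it follows that
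\[\textstyle\bigvee W=x^9(1-\pi(W)^2)^2=x\setminus(y\setminus W)\in P.\]
\end{proof}

\subsection{Regularity}\label{Regularity}

A \emph{scale} from $p$ to $q$ is a family $(p_t)\subseteq P$, indexed by the dyadic rationals in $[0,1]$, with $p_0=p$, $p_1=q$ and $p_s\prec p_t$ whenever $s<t$. We write $p\ll q$ if there is such a scale. This is modelled on the `completely below' relation of point-free topology (see \cite[IV.1]{Johnstone}).

As in the proof of Urysohn's lemma, $\ll$ is the largest relation contained in $\prec$ which \emph{interpolates}, meaning that $p\ll q$ implies $p\ll r\ll q$, for some $r$. Note also that $p\ll q$ persists if we lower $p$ or raise $q$ with respect to $\prec$.

\begin{dfn}
We call $S$ \emph{regular} if, for all sequences in $P$,
\[\tag{Regular}p_0\succ p_1\succ p_2\succ\cdots\qquad\Rightarrow\qquad\exists n\ (p_n\ll p_0).\]
\end{dfn}

\begin{prp}\label{RegularAdmissible}
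$S$ is regular iff $\ll$ is admissible.
\end{prp}

\begin{proof}
Any $v\in V\in X$ starts a descending sequence in $V$, so regularity implies admissibility.

Conversely, assume $\ll$ is admissible and take $p_0\succ p_1\succ\cdots$. Let $I=\{w\in P:w\ll p_2\}$ and
\[D=\{p_n\setminus W:n\geq0\textrm{ and }W\subseteq I\textrm{ is finite}\}.\]
By interpolation, every element of $I$ is dominated by another, so $D$ is a base, by \eqref{D3}.

Suppose $0\notin D$, so that $D\subseteq V$, for some $V\in X$. As $p_2=p_2\setminus\emptyset\in V$, admissibility gives $w\in V\cap I$. Taking $w'\in I$ with $w\prec w'$, we obtain $0=w(p_0\setminus w')\in V$, a contradiction.

So $p_n\setminus W=0$, for some $n$ and finite $W\subseteq I$. Multiplying by $p_{n+1}$ yields $p_{n+1}\pi(W)=0$ and hence $p_{n+1}\prec\bigvee W$, by \eqref{J1}. Choose a scale from each $w\in W$ to $p_2$, and let $W_t$ be the set of their $t$-th terms. As $W_t\prec p_1\prec p_0$, \eqref{J2} and \eqref{J3} show that $(\bigvee W_t)$ is a scale in $P$ lying below $p_0$. Thus $p_{n+1}\ll p_0$.
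\end{proof}

\begin{prp}\label{ScalesTrap}
The relation $\ll$ is trapping.
\end{prp}

\begin{proof}
Take scales $(p_t)$ from $p$ to $q$ and $(r_t)$ from $r$ to $s$. Let
\begin{align*}
f&=r_{1/4}\,p_{1/2},&g&=r_{1/2}\,p_{3/4},\\
f'&=r_{1/4}\setminus p_{1/4},&g'&=r_{1/2}\setminus p_{1/8}.
\end{align*}
Multiplying scales gives $f\ll g\prec q,s$. By \eqref{D3}, subtracting a reversed scale from a scale gives another scale, so $f'\ll g'\prec s$. Also $pg'=0$, by \eqref{D2}, so $g'$ does not meet $p$.

It remains to show that $\{f,f'\}$ covers $r$. Take $V\in X_r$ and apply Proposition \ref{Dichotomy} to the base $\{p_t:t>1/4\}$. If $V$ contains this base then $f\in V$. Otherwise $vp_{1/4}=0$, for some $v\in V$, which we may take below $r_{1/4}$. Then $v\prec f'$, by \eqref{D1}, so $f'\in V$.
\end{proof}

For the converse of our main theorem, the ultrafilters have to detect sufficiently deep non-zero elements.

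\begin{dfn}\label{FaithfulDef}
We call $S$ \emph{$k$-faithful} if, for all $p,q\in P$,
\[\tag{Faithful}0\neq p\prec^kq\qquad\Rightarrow\qquad q\textrm{ is live}.\]
We call $S$ \emph{faithful} if it is $k$-faithful, for some $k$.
\end{dfn}

\begin{prp}\label{Detection}
Assume $S$ is $k$-faithful and $p\prec^{k+2}r$ in $P$.
\begin{enumerate}
\item\label{K1} If $W\prec^{k+1}W'$ are finite and $X_r\subseteq\bigcup_{w\in W}X_w$ then $p\pi(W')=0$.
\item\label{K2} If $V\in X$ and $0\notin pV$ then $V\in\overline{X_r}$.
\end{enumerate}
\end{prp}

\begin{proof}
Take a chain $p\prec p_0\prec\cdots\prec p_k\prec r$.
\begin{itemize}
\item[\eqref{K1}] Take finite sets $W\prec W_k\prec\cdots\prec W_0=W'$ and let $z_j=p_j\setminus W_j$. By \eqref{D3}, $z_0\prec^kz_k$. Any ultrafilter containing $z_k$ would contain $r$ and hence some $w\in W$, whereas $wz_k=0$, by \eqref{D2}. So $z_k$ is not live, and faithfulness yields $z_0=0$. Thus $p\pi(W')=pz_0=0$.
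\item[\eqref{K2}] If $V\notin\overline{X_r}$ then some $v\in V$ does not meet $r$. Take $v_0\prec^kv_k\prec v$ in $V$. Then $p_0v_0\prec^kp_kv_k\prec r,v$. So $p_kv_k$ is not live, and hence $pv_0=pp_0v_0=0$.
\end{itemize}
\end{proof}

The next result produces scales from compactness alone.

\begin{prp}\label{CompactScales}
Assume $S$ is $k$-faithful and $X$ is locally compact. If $p\prec^{k+2}r$ and $q\prec y$ in $P$, and $\overline{X_r}$ is a compact subset of $X_q$, then $p\ll q$.
\end{prp}

\begin{proof}
Write $p\lhd q$ if there exist $r$ and $y$ as in the statement. It suffices to show that $\lhd$ is contained in $\prec$ and interpolates.

Assume $p\lhd q$, as witnessed by $r$ and $y$, and let $m=2k+4$. By local compactness, each $V\in\overline{X_r}$ contains a chain $w_0\prec\cdots\prec w_m\prec q$ for which $\overline{X_{w_m}}$ is a compact subset of $X_q$. Choose finitely many such chains so that the sets $X_{w_0}$ cover $\overline{X_r}$. Let $W_j$ be the set of their $j$-th terms and let $u_j=\bigvee W_j$. By \eqref{J2} and \eqref{J3},
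\[u_0\prec\cdots\prec u_m\prec q\]
is a chain in $P$. By Proposition \ref{Detection}\eqref{K1}, $p\pi(W_{k+1})=0$, so $p\prec u_{k+1}\prec q$, by \eqref{J1}. Thus $\lhd$ is contained in $\prec$.

By \eqref{D2} and \eqref{J1}, $X_w\subseteq X_{u_0}$, for all $w\in W_0$. So $\overline{X_r}\subseteq X_{u_0}$ and hence $p\lhd u_0$.

Now take $V\in X_{u_{k+2}}$. No element of $V$ annihilates all of $W_{k+2}$, since it would then annihilate $u_{k+2}$. As $V$ is closed under products, we must have $w\in W_{k+2}$ with $0\notin wV$. Proposition \ref{Detection}\eqref{K2} then puts $V$ in the set
\[K=\bigcup_{w\in W_m}\overline{X_w}\subseteq X_q,\]
which is compact and closed. So $\overline{X_{u_{k+2}}}\subseteq K$ is a compact subset of $X_q$. As $u_0\prec^{k+2}u_{k+2}$, this shows that $u_0\lhd q$.
\end{proof}

\begin{thm}\label{Main}
If $S$ is regular then $\mathcal{U}(S)$ is locally compact and
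\[a\precsim b\quad\textrm{and}\quad a^*a\ll b^*b\qquad\Rightarrow\qquad\mathcal{U}_a\Subset\mathcal{U}_b.\]
Conversely, if $S$ is faithful and $\mathcal{U}(S)$ is locally compact then $S$ is regular.
\end{thm}

\begin{proof}
If $S$ is regular then $\ll$ is admissible and trapping, by Propositions \ref{RegularAdmissible} and \ref{ScalesTrap}. So Theorem \ref{TrappingTheorem} and Corollary \ref{TransferCor} apply.

Conversely, assume $S$ is $k$-faithful and $\mathcal{U}(S)$ is locally compact, so that $X$ is too. Given $v\in V\in X$, choose $q,r,p\in V$ in turn so that $q\prec v$, $\overline{X_r}$ is a compact subset of $X_q$ and $p\prec^{k+2}r$. By Proposition \ref{CompactScales}, $p\ll q\prec v$. Thus $\ll$ is admissible and $S$ is regular.
\end{proof}

\subsection{Interpolation}\label{Interpolation}

Regularity has a uniform version which is first order. By an ultrapower of $S$ we mean the semigroup in an ultrapower of the structure $(A,S,E)$. By {\L}o\'s's theorem, this again satisfies our standing assumptions, and its semigroup of self-adjoint central elements is the ultrapower of $P$.

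\begin{thm}\label{Uniform}
The following are equivalent.
\begin{enumerate}
\item\label{U1} For some $k$, ${\prec^k}={\prec^{k+1}}$ on $P$.
\item\label{U2} For some $k$, $0\neq a\precsim^kb$ implies $\mathcal{U}_a\Subset\mathcal{U}_b\neq\emptyset$, for all $a,b\in S$.
\item\label{U3} $S$ is faithful and every ultrapower of $S$ has a locally compact Weyl groupoid.
\item\label{U4} $S$ is faithful and some non-principal ultrapower of $S$ over $\mathbb{N}$ has a locally compact Weyl groupoid.
\end{enumerate}
If \eqref{U1} holds for $k$ then $\mathcal{U}(S)$ is locally compact and $a\precsim^kb$ implies $\mathcal{U}_a\Subset\mathcal{U}_b$.
\end{thm}

\begin{proof}
Assume \eqref{U1}. Then ${\prec^k}={\prec^{2k}}$ interpolates, so ${\prec^k}={\ll}$ and $S$ is regular. As $a\precsim^kb$ implies $a^*a\prec^kb^*b$, the last statement follows from Theorem \ref{Main}. A scale starting at a non-zero element consists of non-zero elements, so $S$ is also $k$-faithful. If $0\neq a\precsim c\precsim^kb$ then $0\neq c^*c\prec^kb^*b$, so $\mathcal{U}_b\neq\emptyset$, by Proposition \ref{Transfer}. Thus \eqref{U2} holds for $k+1$. As \eqref{U1} passes to ultrapowers, we also get \eqref{U3}, which implies \eqref{U4}.

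Assume \eqref{U2} and let $l=k+1$. As $\mathcal{U}_0=\emptyset$, Corollary \ref{ExactContainment} shows that $\sqsubset_k$ is trapping and $X$ is locally compact. If $r\prec^kq'\prec q$ in $P$ then $r\precsim^kq'$, so Theorem \ref{TrappingTheorem} shows that
\[\overline{X_r}\subseteq\overline{X_{r^2}}\subseteq X_{q'^2}\subseteq X_q,\]
where both closures are compact. If $r\neq0$ then $\mathcal{U}_{q'}\neq\emptyset$ and hence $X_q\neq\emptyset$, so $S$ is $l$-faithful. By Proposition \ref{CompactScales}, $p\prec^{l+2}r\prec^lq\prec y$ therefore implies $p\ll q\prec y$. So $\prec^{2l+3}$ is contained in $\ll$, which gives \eqref{U1}.

Finally, assume \eqref{U4}. The ultrapower is faithful, since descending sequences witnessing liveness can be chosen coordinatewise. It is therefore regular, by Theorem \ref{Main}. Suppose \eqref{U1} fails. Then, for each $m\geq1$, we have a chain
\[p_{m,0}\succ p_{m,1}\succ\cdots\succ p_{m,m}\]
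in $P$ with $p_{m,m}\not\prec^{m+1}p_{m,0}$. No initial segment can be lengthened either, so $p_{m,n}\not\prec^{n+1}p_{m,0}$, for $1\leq n\leq m$. Let $p_n$ be the class of $(p_{m,n})_{m\geq n}$ in the ultrapower. Then $p_0\succ p_1\succ\cdots$ but $p_n\not\prec^{n+1}p_0$, for all $n\geq1$. This contradicts regularity.
\end{proof}

Consequently, any first order hypotheses on $(A,S,E)$ which guarantee Assumption \ref{RingAssumption}, faithfulness and local compactness must imply \eqref{U1}. We do not know whether faithfulness can be deleted from \eqref{U3}.

\begin{xpl}\label{Recovery}
Assume (H1)--(H3). For $p,q\in|S|^2$, the element $p^2-pqp$ of $L$ lies between $0$ and $p^2$. So it lies in $S$, as does $0$, because $L$ is $S$-hereditary. Thus Assumption \ref{RingAssumption} holds.

By \cite[Corollary 3.26]{Bice}, whenever $a\precsim b$, we have $c\precsim^2b$ such that $x\precsim a$ implies $x\precsim c$, for all $x\in S$. So ${\precsim^2}={\precsim^3}$. If $p\prec^2q'\prec q$ in $P$, we therefore have $p\precsim c_1\precsim c_2\precsim q'$, and then
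\[p\prec c_1^*c_1\prec c_2^*c_2\prec q'^2\prec q.\]
So Theorem \ref{Uniform}\eqref{U1} holds with $k=3$. With $a$, $b$ and $c$ as above, we also get $\mathcal{U}_a\subseteq\mathcal{U}_c\Subset\mathcal{U}_b$. This recovers \eqref{Containment} and \cite[Corollary 3.31]{Bice}.
\end{xpl}

\begin{xpl}
Let $G$ be a Hausdorff \'etale Lie groupoid and $A=C_c^\infty(G)$. Let $S$ consist of the functions supported on bisections and let $E=C_c^\infty(G^0)$. Take smooth $\phi,\psi:\mathbb{R}\rightarrow\mathbb{R}$ with $\phi(1)=1$, $\phi\psi=\phi$ and $\psi(0)=0$. In $P$,
\[x\prec p\prec y\qquad\Rightarrow\qquad x\prec\phi(p)\prec\psi(p)\prec y,\]
so we can take $k=2$. Likewise, in the Steinberg algebra of a Hausdorff ample groupoid over any field, characteristic functions of supports give $k=1$.
\end{xpl}

\begin{xpl}
Let $A=S=E$ be a commutative unital ring with the trivial involution. Then $V\mapsto1-V$ identifies $X$, as a set, with the purely maximal ideals of $A$ (see \cite{TA}). Suppose $A$ is a Gelfand ring, so that for each $p\in A$ we have $r,s\in A$ with $(1-pr)(1-(1-p)s)=0$ (see \cite{Contessa}). Then
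\[x\prec p\prec y\qquad\Rightarrow\qquad x\prec1-(1-p)s\prec pr\prec y,\]
so again we can take $k=2$. Here $A$ may have torsion and nilpotents.
\end{xpl}

\subsection{Trees}\label{Trees}

Without differences, interpolation does not suffice. Indeed, the semilattice $\mathbb{N}^{<\omega}\cup\{0\}$ has the Baire space as its ultrafilter space (see \cite{BS3}). We now show that differences do not suffice without interpolation, even in rings of bounded real functions.

Let $T\subseteq\mathbb{N}^{<\omega}$ be a non-empty tree and let $[T]\subseteq\mathbb{N}^\mathbb{N}$ be its space of infinite branches. Every closed subset of $\mathbb{N}^\mathbb{N}$ has this form. Build $|T|$ by joining each non-root vertex to its parent with a copy of $[0,1]$. Let $|T|_t$ consist of the vertex $t$ and everything above it. For each finite subtree $F$ containing the root, let $\rho_F:|T|\rightarrow|F|$ be the retraction collapsing each component of $|T|\setminus|F|$ to its point of attachment.

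Let $A_T$ be the ring of all functions $f\circ\rho_F$, where $f:|F|\rightarrow\mathbb{R}$ is continuous and real analytic on each closed edge. Let $B_T$ be the countable subring where $f$ is rational at the vertices and a rational polynomial on each edge. We give both rings the trivial involution.

\begin{thm}\label{TreeTheorem}
Let $S=E$ be either $B_T$ or the set of functions in $A_T$ with values in $[-1,1]$. If $[T]\neq\emptyset$ then $\mathcal{U}(S)$ is homeomorphic to $[T]$. Otherwise $\mathcal{U}(S)$ is a single point.
\end{thm}

\begin{proof}
Here $P=S$ and $\mathcal{U}=\mathcal{U}_1$ is homeomorphic to $X_1=X$, by Proposition \ref{Transfer}. Analytic functions on an interval form an integral domain, so on each closed edge,
\begin{equation}\label{Rigid}
p\prec q\qquad\Rightarrow\qquad p\equiv0\quad\textrm{or}\quad q\equiv1.
\end{equation}
For non-root $t\in T$, let $x_t$ be $1$ on $|T|_t$, rise linearly from $0$ to $1$ on the edge below $t$, and be $0$ elsewhere. Note that $x_t\prec x_s$ whenever $t$ properly extends $s$.

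Take $\beta\in[T]$. Each $p\in P$ is constant on $|T|_{\beta|n}$, for large $n$, and we denote its value there by $p(\beta)$. The base $(x_{\beta|n})_{n\geq1}$ generates the proper filter
\[V_\beta=\{p\in P:p(\beta)=1\}.\]
Any filter $V$ with $p(\beta)\neq0$, for all $p\in V$, is contained in $V_\beta$, because each $q\in V$ dominates some $p\in V$. This applies to every proper filter containing $V_\beta$, since $p(\beta)=0$ implies $px_{\beta|n}=0$, for large $n$. So $V_\beta\in X$.

Conversely, take $V\in X$ with $V\neq\{1\}$. Suppose all elements of $V$ take the value $1$ at some vertex $t$. By \eqref{Rigid}, they are all $1$ on the edges at $t$, and in particular at the neighbours of $t$. By induction, $V=\{1\}$, a contradiction. So for each vertex $t$, we have $q\in V$ with $q(t)\neq1$. By \eqref{Rigid} again, any $p\in V$ with $p\prec q$ vanishes at $t$ and on all edges at $t$.

Call $t$ \emph{occupied} if no element of $V$ vanishes on the whole of $|T|_t$. The root is occupied. Given occupied $t$, take $p$ as above. As $p$ factors through a finite subtree, it vanishes on $|T|_s$, for all but finitely many children $s$ of $t$. One of the remaining children must be occupied, as otherwise a finite product of elements of $V$ would vanish on $|T|_t$. We thus get a branch $\beta$ of occupied vertices. Then $p(\beta)\neq0$, for all $p\in V$, and hence $V=V_\beta$.

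So if $[T]=\emptyset$ then $\{1\}$ is the only ultrafilter. Otherwise $\{1\}\subsetneqq V_\beta$ is not maximal, and $\beta\mapsto V_\beta$ maps $[T]$ onto $X$. Each $X_p$ has open preimage, and the preimage of $X_{x_t}$ is the set of branches through $t$. So this map is a homeomorphism.
\end{proof}

\begin{cor}\label{NoLattice}
Every non-empty closed subset of $\mathbb{N}^\mathbb{N}$ is the Weyl groupoid of a Weyl *-semigroup satisfying (H1) and (H2). In particular, (H3) cannot be deleted from \cite[Corollary 3.31]{Bice}.
\end{cor}

\begin{proof}
Take $A=L=A_T$. In a unital *-ring, the norm and order of \cite{Bice} are defined by $\|a\|^2=\max(\lceil aa^*\rceil,\lceil a^*a\rceil)$ and $a\leqslant b\Leftrightarrow\lceil a-b\rceil=0$, where
\[\lceil a\rceil=\inf\{m/n:m,n\in\mathbb{N}\textrm{ and }m-na\textrm{ is a sum of *-squares}\}.\]
Strictly positive elements of $A_T$ have square roots in $A_T$, so $\lceil a\rceil=\max(0,\max a)$. We thus get the supremum norm and the pointwise order. Hence $A$ is Archimedean, infinitesimal-free and proper, and $A_+A_+\subseteq A_+$. Taking $S=E$ to be the unit ball, $L$ is also $S$-hereditary. Now apply Theorem \ref{TreeTheorem}, noting that $\mathbb{N}^\mathbb{N}$ is not locally compact.
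\end{proof}

\begin{cor}\label{NonBorel}
The commutative ring structures $B$ on $\mathbb{N}$ for which $S=E=B$ has a locally compact Weyl groupoid do not form a Borel set. In particular, local compactness is not characterised by any first order theory or any sentence of $L_{\omega_1\omega}$.
\end{cor}

\begin{proof}
Given $T$, let $T'$ be the tree of finite sequences whose even-indexed subsequence lies in $T$. Then $[T']$ is homeomorphic to $[T]\times\mathbb{N}^\mathbb{N}$. By Theorem \ref{TreeTheorem}, $\mathcal{U}(B_{T'})$ is locally compact iff $[T]=\emptyset$.

Each $B_{T'}$ is naturally an infinite subring of the fixed countable ring $B_{\mathbb{N}^{<\omega}}$. Whether a given element belongs to it depends on only finitely many vertices of $T$. Enumerating these subrings therefore gives a Borel map from trees to ring structures on $\mathbb{N}$. But the trees with no infinite branch do not form a Borel set, by \cite[27.1]{Kechris}. On the other hand, the models on $\mathbb{N}$ of any $L_{\omega_1\omega}$ sentence do form a Borel set, by \cite[16.7]{Kechris}.
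\end{proof}

Lastly, paths show that the conditions we have considered are distinct.

\begin{xpl}
Let $T$ be a path $t_0,\ldots,t_n$, where $n\geq2$, and let $S=E=B_T$. By \eqref{Rigid}, $0\neq p\prec^nq$ implies $q=1$, so ${\prec^n}={\prec^{n+1}}$. However, $x_{t_n}\prec^{n-1}x_{t_1}\neq1$. So $n$ is the least $k$ for which Theorem \ref{Uniform}\eqref{U1} holds.

The direct sum of these rings is regular, as any descending sequence is confined to finitely many summands. It does not satisfy Theorem \ref{Uniform}\eqref{U1}.

If $T$ is instead an infinite path then $\mathcal{U}(B_T)$ is a single point. Yet $x_{t_n}\not\prec^nx_{t_1}$, for all $n$, by \eqref{Rigid}, so $B_T$ is not regular. Thus faithfulness cannot be omitted from the converse in Theorem \ref{Main}.
\end{xpl}

\end{document}
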